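\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Inducibility of the $7$-cycle and of directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pippenger and Golumbic conjectured in 1975 that the cycle $C_k$ has inducibility $k!/(k^k-k)$ for every $k\ge5$. We show that for every $k\ge7$ this exact value follows from an approximate bound on the inducibility of the path with $k-1$ vertices. Together with existing flag algebra calculations for the six-vertex path, this settles $k=7$, the smallest open case. We also prove, without a computer, the oriented version of the conjecture for every $k\ge64$.
\end{abstract}

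We work with graphs and with oriented graphs. The \emph{density} of $H$ in $G$ is the proportion of $|V(H)|$-subsets of $V(G)$ that induce a copy of $H$. The \emph{inducibility} $I(H)$ is the limit, as $n\to\infty$, of the largest density of $H$ in an $n$-vertex (oriented) graph. We write $P_k$ and $C_k$ for the path and the cycle with $k$ vertices, and $\vec P_k$ and $\vec C_k$ for their directed versions.

Pippenger and Golumbic~\cite{PG} observed that iterated balanced blow-ups give $I(H)\ge k!/(k^k-k)$ for every $k$-vertex graph $H$. They proposed that cycles attain this bound.

\begin{conjecture}[\cite{PG}]\label{conj}
For every $k\ge5$, we have $I(C_k)=k!/(k^k-k)$.
\end{conjecture}

Balogh, Hu, Lidick\'y, and Pfender~\cite{BHLP} proved the case $k=5$, and Brandt, Lidick\'y, and Pfender proved the case $k=6$, see~\cite{Brandt}. For general $k$, Kr\'al', Norin, and Volec~\cite{KNV} showed that $I(C_k)\le2k!/k^k$. Two very recent preprints~\cite{Long1,Long2} prove Conjecture~\ref{conj} for all sufficiently large $k$. The conjecture implies that $I(\vec C_k)$ has the same value. Choi, Lidick\'y, and Pfender~\cite{CLP} conjectured that the iterated blow-up of $\vec C_k$ is extremal for $\vec P_{k-1}$ as well.

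Our main theorem turns an approximate result for paths into an exact result for cycles. Note that $P_{k-1}$ has limit density $(k-1)!/k^{k-2}$ in the balanced blow-up of $C_k$.

\begin{theorem}\label{thm:main}
Let $k\ge7$. Let $\eta=1/15$ if $k=7$, and $\eta=1/25$ otherwise. If
\begin{equation}\label{eq:hyp}
I(P_{k-1})\le\Bigl(1+\frac\eta k\Bigr)\frac{(k-1)!}{k^{k-2}},
\end{equation}
then $I(C_k)=k!/(k^k-k)$. The same implication holds for $\vec P_{k-1}$ and $\vec C_k$.
\end{theorem}

For $k=7$, the right side of~\eqref{eq:hyp} exceeds $0.043247$. Flag algebra calculations in~\cite[Section~4]{CLP} and by Bodn\'ar et al.~\cite[Table~1, graph $F_{30}$]{Six} give, respectively,
\begin{equation}\label{eq:flags}
I(\vec P_6)\le0.04323\qquad\text{and}\qquad I(P_6)\le0.0432388288.
\end{equation}
Hence we obtain the next case of Conjecture~\ref{conj}.

\begin{theorem}\label{thm:seven}
The respective bounds in~\eqref{eq:flags} imply
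\[
I(\vec C_7)=\frac5{817}\qquad\text{and}\qquad I(C_7)=\frac5{817}.
\]
\end{theorem}

The bounds~\eqref{eq:flags} are the only computer input in this paper, and we have not recomputed them. The second is reported in~\cite{Six} as a floating-point value that was not rounded to an exact certificate. The undirected statement carries this caveat, although it tolerates a rounding loss of $8\cdot10^{-6}$.

For longer directed cycles, no bound for paths is needed.

\begin{theorem}\label{thm:long}
For every $k\ge64$, we have $I(\vec C_k)=k!/(k^k-k)$.
\end{theorem}

For sufficiently large $k$ this follows from~\cite{Long1,Long2}, so its point is the small explicit threshold. We have not determined what thresholds those proofs give. We were unable to prove Conjecture~\ref{conj}, or its oriented version, for all $k$.

As in~\cite{BHLP,CLP}, we build a partition from the clones of one copy, and then compare the copies that wrong pairs create with those that they destroy. Here the partition comes from a second moment count over paths. The comparison uses second-order optimality of vertex weights, a standard tool for hypergraph Lagrangians. Section~\ref{sec:stab} finds the partition, Section~\ref{sec:exact} deduces the exact bound, and Section~\ref{sec:long} proves Theorem~\ref{thm:long}.

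\section{Stability}\label{sec:stab}

Fix $k\ge7$ and a finite (oriented) graph $G$. From now on, a \emph{cycle} is an induced copy of $C_k$ and a \emph{path} is an induced copy of $P_{k-1}$, both directed if $G$ is oriented. Indices are taken modulo $k$, and $\Phi(t)=t-1-\log t\ge0$.

Give the vertices nonnegative weights $\mu$ with sum $k$. The \emph{weight} $\mu(U)$ of a set $U$ is the sum of the weights of its vertices, and its \emph{mass} $\pi(U)$ is their product. The mass of a family of sets is the sum of the masses of its members. Let $Z$ be the mass of all cycles. We choose $\mu$ to maximize $Z$ and delete the vertices of weight zero. Our goal is
\begin{equation}\label{eq:goal}
Z\le\frac{k^k}{k^k-k}.
\end{equation}
Comparison with uniform weights then shows that an $n$-vertex graph has at most $n^k/(k^k-k)$ cycles, as required. We assume throughout that $Z\ge1$.

By homogeneity, any nonnegative weighting of $G$ with sum $s$ gives the cycles mass at most $Z(s/k)^k$. Let $c(U)$ be the mass of the cycles containing $U$, divided by $\pi(U)$. For distinct vertices $u,v,v'$,
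\begin{equation}\label{eq:opt}
c(u)=Z,\qquad c(u,v)\le\frac{2(k-1)}kZ,\qquad c(u,v,v')\le e^3Z.
\end{equation}
The equality is the Lagrange condition. Adding weight $s$ to each of $u,v$ gives $Z+2sZ+s^2c(u,v)\le Z(1+2s/k)^k$, and letting $s\to0$ proves the second statement. Adding weight $1$ to each of $u,v,v'$ proves the third.

A \emph{frame} is a sequence $V_1,\dots,V_k$ of disjoint nonempty vertex sets. Write $x_i=\mu(V_i)$ and $M=\prod_ix_i\le1$. Following~\cite{CLP}, we call a pair of vertices from different parts \emph{weird} if its adjacency or orientation differs from that in the blow-up of the cycle with these parts. A subset of $\bigcup_iV_i$ is \emph{clean} if it meets each part at most once and contains no weird pair. Let $T$ be the mass of the clean cycles. By~\eqref{eq:opt},
\begin{equation}\label{eq:size}
x_i\ge T/Z\qquad\text{for every }i.
\end{equation}
A vertex $u$ \emph{completes} a path $P$ if $P+u$ is a cycle. Let $T_j(u)$ be the mass of the clean paths that miss $V_j$ and are completed by $u$. For $u\in V_i$, write $T(u)=T_i(u)$.

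Let $\tau=0.86$ if $k=7$, and $\tau=0.91$ otherwise. A \emph{good partition} is a frame covering $V(G)$ such that $T\ge0.91$ and $T(u)\ge\tau$ for every vertex $u$. In this section we prove the following.

\begin{lemma}\label{lem:stab}
Under the hypothesis of Theorem~\ref{thm:main}, we have $Z\le1.01$, and $G$ has a good partition.
\end{lemma}

We begin with two lemmas that do not use this hypothesis. A vertex $u$ has \emph{role} $j$ for a sequence $(z_1,\dots,z_k)$ if, at every position $l\ne j$, it relates to $z_l$ as vertex $j$ of the cycle relates to vertex $l$. We often use the following observation.
\begin{quote}
$(*)$\quad A vertex with role $l\ne j$ violates role $j$ at one of the positions $j\pm1$, and also at a position outside $\{j-1,j,j+1\}$.
\end{quote}
In particular, no vertex has two roles.

A \emph{random transversal} of a frame consists of independent vertices $z_l\in V_l$, each chosen with probability proportional to its weight. For $u\in\bigcup_iV_i$, let $\phi(u)$ be the expected number of $z_l$ that form a weird pair with $u$.

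Let $X=(X_1,\dots,X_k)$ be a cycle chosen with probability proportional to its mass, with a uniformly random cyclic labeling. Let $A_i$ be the set of vertices completing $X-X_i$, that is, those with role $i$ for $X$. We call them the \emph{clones} of $X_i$. Put
\[
a_i=\mu(A_i),\qquad\omega=k-\sum_ia_i,\qquad w=\E\,\omega.
\]

\begin{lemma}\label{lem:frame}
For the frame $A_1,\dots,A_k$, let $\theta=\frac12\sum_u\mu(u)\phi(u)$, and let $\bar a$ be the average of the two smallest $a_i$. Then $\E\,\theta\le w$, and
\[
T\ge1-\omega-\sum_i\Phi(a_i)-\theta/\bar a.
\]
\end{lemma}

\begin{proof}
We have $M=\exp(-\omega-\sum_i\Phi(a_i))$. Since $\frac1{a_ia_j}\le\frac1{2\bar a}(\frac1{a_i}+\frac1{a_j})$, a random transversal contains at most $\theta/\bar a$ weird pairs on average. This gives the bound on $T$.

Say that $u$ \emph{nearly} has role $i$ if it violates this role at exactly one position. Its neighbors on $X$ then consist of
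\begin{itemize}
\item exactly one of $X_{i\pm1}$, and possibly $X_i$, or
\item both of $X_{i\pm1}$, one vertex outside $\{X_{i-1},X_i,X_{i+1}\}$, and possibly $X_i$.
\end{itemize}
Such a vertex is not a clone. As $k\ge7$, each of these neighborhoods arises for at most two values of $i$.

Fix $j\ne i$ and condition on all $X_l$ with $l\ne j$. Then $X_j$ is distributed on $A_j$ in proportion to weight. Suppose that $u$ satisfies role $i$ at all positions other than $j$, and relates wrongly to a fraction $p$ of $A_j$. The expected contribution of $u\in A_i$ and its weird partners in $A_j$ to $2\theta$ is $\mu(u)(1-p)p$. On the other hand, with probability $p$ the vertex $u$ violates role $i$ exactly at $j$. Summing over $u,i,j$ gives $2\E\,\theta\le2w$.
\end{proof}

Now fix a frame with $T>0$, a vertex $u$, and an index $j$. For a random transversal, let $r_l$ be the probability that $u$ has role $l$. Let $y_1$ be the probability that $u$ violates role $j$ at one of $j\pm1$, and $y_2$ the probability that it does so at some other position. These two events are independent. Thus $r_j=(1-y_1)(1-y_2)$, and $(*)$ gives $\sum_{l\ne j}r_l\le y_1y_2$. As $T_l(u)\le r_lM/x_l$, it follows from~\eqref{eq:size} that
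\begin{equation}\label{eq:other}
\sum_{l\ne j}T_l(u)\le\frac{MZ}T\,y_1y_2.
\end{equation}

\begin{lemma}\label{lem:role}
Suppose that the non-clean paths completed by $u$ have mass at most $m$, and let $0.69\le R\le(1-m)T$. Then for some $j$,
\[
y_1,y_2\le1-R,\qquad y_1+y_2\le1-\sqrt{2R-1},\qquad T_j(u)\ge1-m-\frac ZT\,y_1y_2.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:opt}, $\sum_lT_l(u)\ge Z-m$, and so $\sum_lr_l\ge(Z-m)T/Z\ge R$. Let $p_l$ be the probability that $u$ is adjacent to $z_l$, and let $s=\sum_lp_l$. Then $r_l\le p_{l-1}p_{l+1}\min(1,e^{3-s})$, and therefore
\[
\sum_l\sqrt{r_l}\le s\min(1,e^{(3-s)/2})\le3.
\]
Choose $j$ with $r_j$ maximum, so that $\sqrt{r_j}\ge R/3\ge0.23$. From $R\le(1-y_1)(1-y_2)+y_1y_2$ we get
\[
(1-2y_1)(1-2y_2)\ge2R-1.
\]
If both factors were negative, then $y_1+y_2\ge1+\sqrt{0.38}$ and $\sqrt{r_j}\le1-\frac12(y_1+y_2)<0.2$. Hence both are positive, which gives the bounds on $y_1$ and $y_2$. The last bound follows from~\eqref{eq:other}.
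\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Applying~\eqref{eq:hyp} to large blow-ups of $G$ with part sizes proportional to $\mu$, we see that the paths have mass at most $k+\eta$. Let $a(P)$ be the weight of the vertices completing a path $P$. Counting cycles with a marked vertex gives
\[
\sum_P\pi(P)a(P)=kZ,\qquad\sum_P\pi(P)a(P)^2=Z\,\E\sum_ia_i=Z(k-w).
\]
Consequently, $\Delta=\sum_P\pi(P)(1-a(P))^2$ satisfies
\begin{equation}\label{eq:moment}
\Delta+Zw+k(Z-1)\le\eta.
\end{equation}
In particular, $Z\le1.01$. Fix a partition $V_1,\dots,V_k$ of $V(G)$ that maximizes $T$. Write $\Delta=\Delta_0+\Delta_1$, where $\Delta_0$ is the contribution of the clean paths.

\begin{claim}\label{cl:rough}
$T\ge1-2w-\Delta-0.0073\ge0.859$.
\end{claim}

\begin{proof}
Let $\sigma=\sum_i(1-a_i)^2/a_i$, so that $\E\,\sigma\le\Delta/Z$. By Lemma~\ref{lem:frame}, some $X$ has
\[
\omega+\theta+\sigma\le2w+\Delta\le2/15.
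\]
Then every $a_i\le1.5$. We have $\Phi(a)\le(1-a)^2/(2a)$ for $a\le1$ and $\Phi(a)\le(a-1)^2/(a+1)$ for $a\ge1$. Hence $\sum_i\Phi(a_i)\le0.6\sigma$. By convexity, $\sigma\ge2(1-\bar a)^2/\bar a$. Thus $\bar a\ge0.77$ and
\[
\frac\theta{\bar a}-\theta\le0.8\frac{(1-\bar a)^2}{\bar a}+\frac{\theta^2}{3.2\,\bar a}\le0.4\sigma+0.0073.
\]
Apply Lemma~\ref{lem:frame}, and extend the frame arbitrarily to a partition.
\end{proof}

\begin{claim}\label{cl:m}
For every vertex $u$, the non-clean paths completed by $u$ have mass at most $\frac43(\Delta_1+Z-T)$.
\end{claim}

\begin{proof}
Multiply the inequality $1\le\frac43\bigl((1-a(P))^2+a(P)\bigr)$ by $\pi(P)$ and sum over these paths. The sum of $\pi(P)a(P)$ counts only non-clean cycles. It counts each at most once, as $u$ has at most one role.
\end{proof}

\begin{claim}\label{cl:fine}
$T\ge0.91$ and $\Delta_1+Z-T\le1.35\eta$.
\end{claim}

\begin{proof}
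By~\eqref{eq:moment} and Claim~\ref{cl:rough}, $\Delta+Z-T\le2\eta+0.0073$. So Lemma~\ref{lem:role} applies to every vertex $u$ with $m=0.188$ and $R=0.6975$. As $T/Z\ge0.85$, it gives an index $j$ with
\[
y_1,y_2\le0.3025,\qquad y_1+y_2\le0.372,\qquad T_j(u)\ge0.771,\qquad\sum_{l\ne j}T_l(u)\le0.041.
\]
Moving $u$ to $V_j$ changes $T$ by $\mu(u)(T_j(u)-T(u))$. Hence $u\in V_j$.

It follows that a random transversal, conditioned on containing any given vertex, is clean with probability at least $0.771\cdot0.85>0.655$. Also,
\[
\phi(u)\le-\log\bigl((1-y_1)(1-y_2)\bigr)\le1.2(y_1+y_2).
\]
If exactly one of the events defining $y_1$ and $y_2$ occurs, then $u$ has no role by $(*)$, and the transversal contains a weird partner of $u$. So the probability that the transversal is clean and $u$ has no role is at least
\[
y_1+y_2-2y_1y_2-0.345\,\phi(u)\ge0.4(y_1+y_2).
\]
By~\eqref{eq:other}, $\sum_{l\ne j}T_l(u)\le0.11M(y_1+y_2)$. Summing over $u$, we obtain
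\begin{equation}\label{eq:S}
S:=\sum_j\sum_{u\in V_j}\mu(u)\sum_{l\ne j}T_l(u)\le0.28\,Zw.
\end{equation}

Let $\E'$ denote expectation given that $X$ is clean, with $X$ labeled so that $X_i\in V_i$. Let $a_i'=\mu(A_i\cap V_i)$. Entropy relative to $\mu$ satisfies $H(X)\ge\sum_iH(X_i\mid X-X_i)$, which here says that $\log T\ge\E'\sum_i\log a_i'$. Moreover,
\[
-\log a_i'\le(1-a_i)+\frac{(1-a_i)^2}{a_i}+\frac{a_i-a_i'}{a_i'}.
\]
Sum this over $i$, apply $\E'$, and multiply by $T$. The three terms contribute at most $Zw$, $\Delta_0$, and $S$, respectively. By~\eqref{eq:moment} and~\eqref{eq:S},
\[
T\log(1/T)\le1.28\bigl(\eta-\Delta_1-(Z-1)\bigr)<0.0854.
\]
The left side is decreasing for $T\ge0.859$ and exceeds $0.0858$ at $T=0.91$. Hence $T\ge0.91$. By concavity, $T\log(1/T)\ge0.953(1-T)$, and the second assertion follows.
\end{proof}

By Claims~\ref{cl:m} and~\ref{cl:fine}, we may apply Lemma~\ref{lem:role} again with $m=1.8\eta$, and now $T/Z\ge0.9$. If $k=7$, we take $R=0.8$ and get $T_j(u)\ge0.88-0.015$. If $k\ge8$, we take $R=0.844$ and get $T_j(u)\ge0.928-0.009$. Since the partition maximizes $T$, we have $T(u)\ge T_j(u)\ge\tau$ in both cases.
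\end{proof}

\section{Exact Result}\label{sec:exact}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:stab} and the next lemma.

\begin{lemma}\label{lem:exact}
If $Z\le1.01$ and $G$ has a good partition, then~\eqref{eq:goal} holds.
\end{lemma}

Call a cycle \emph{bad} if it is neither clean nor contained in one part. We first bound from below the mass of the transversals destroyed by weird pairs. We then show that the bad cycles with fewer than three weird pairs have little mass. All other bad cycles are controlled by~\eqref{eq:opt}.

We use an observation from~\cite{PG}. When an induced path is grown from a fixed end, the sets of candidates for successive vertices are disjoint. By induction, the extensions by $j$ vertices from a set of weight $x$ have mass at most
\begin{equation}\label{eq:greedy}
(x/j)^j.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Let $F$ be the mass of the weird pairs. We have $\sum_{u\in V_i}\mu(u)T(u)=T$, and $T(u)\le e^{-\phi(u)}M/x_i$ for $u\in V_i$. Together with~\eqref{eq:size}, this gives
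\begin{equation}\label{eq:params}
0.9\le x_i\le\frac T\tau\le1.17,\qquad\phi(u)\le\log\frac M{x_i\tau}\le0.257.
\end{equation}

\begin{claim}\label{cl:loss}
$M-T\ge\tau^2F$. In particular, $F\le0.122$.
\end{claim}

\begin{proof}
Let $N$ be the number of weird pairs in a random transversal. Put $f=\E N$ and $b=\log(M/T)\le0.095$. Summing over weird pairs $uv$,
\[
1-e^{-b}=\Pr(N\ge1)=\sum_{uv}\Pr(u,v\text{ chosen})\;\E[1/N\mid u,v\text{ chosen}].
\]
Given that $u$ and $v$ are chosen, $N-1$ has expectation at most $\phi(u)+\phi(v)+f$. Jensen's inequality gives $1-e^{-b}\ge f/(1.514+f)$, and so $f\le1.514(e^b-1)\le1.6b$.

Now use $1/N\ge1-(N-1)/2$. Let $u\in V_i$, $v\in V_j$, and $s=\sqrt{x_ix_j}$. By~\eqref{eq:params}, the pair $uv$ contributes to $M-T$ at least $\mu(u)\mu(v)$ times
\[
\frac M{s^2}\Bigl(1-0.8b-\log\frac M{s\tau}\Bigr).
\]
For $s\ge0.9$ the bracket exceeds $1/2$, so this expression decreases with $s$. At $s=T/\tau$ it is at least $\tau^2e^{2b}(1-1.8b)$. Finally, $2b+\log(1-1.8b)$ is concave, and it is nonnegative at $b=0$ and at $b=0.095$.
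\end{proof}

An \emph{arc} of a cycle is a set of consecutive vertices.

\begin{claim}\label{cl:two}
Every bad cycle $Y$ has at least two weird pairs. If it has exactly two, then
\begin{enumerate}
\item[(a)] $Y$ contains a clean path, or
\item[(b)] for some $i$, the set $Y\cap V_i$ is an arc with at least three vertices, and the weird pairs are the two edges leaving this arc.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that $Y$ meets each part once. Two distinct undirected cycles on the same vertex set differ in at least four pairs, and a reversed cycle has $k$ weird pairs. So we may assume that $Y$ meets some part more than once. It suffices to treat undirected graphs, as forgetting orientations creates no new weird pairs.

Suppose first that $L=Y\cap V_i$ has at least three vertices. A vertex of $Y\setminus L$ with $t\in\{1,2\}$ neighbors in $L$ forms weird pairs either with these neighbors or with the other $|L|-t$ vertices of $L$. Assume that $L$ is not an arc. If $|L|=3$, there are at least three such vertices. If $|L|\ge4$, then at least four edges leave $L$, and $|L|-t\ge t$. Both cases give at least three weird pairs. If $L$ is an arc, then always $|L|-t>t$. So there are at least two weird pairs, with equality only in case (b).

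Suppose now that $Y$ meets each part at most twice, and let $Y\cap V_i=\{x,y\}$. Every other vertex of $Y$ adjacent to exactly one of $x,y$ forms a weird pair with one of them. There are at least two such vertices, and four if $x$ and $y$ are at distance at least three on $Y$. So if $Y$ has exactly two weird pairs, these vertices are a neighbor $x'$ of $x$ and a neighbor $y'$ of $y$. As $k\ge7$, they are at distance at least three. A second pair in a common part would have to meet both weird pairs and so equal $\{x',y'\}$, which is impossible at this distance.

Thus $Y$ meets $k-1$ parts, and correcting the weird pairs and deleting $y$ must leave $P_{k-1}$. If the weird pairs were $xx'$ and $yy'$, the result would be disconnected. If they were $xy'$ and $yx'$, it would not be a forest. Hence both weird pairs contain the same vertex of $\{x,y\}$, and deleting it leaves a clean path.
\end{proof}

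\begin{claim}\label{cl:count}
The bad cycles with exactly two weird pairs have mass at most $0.41F$.
\end{claim}

\begin{proof}
Note that $\sum_u\mu(u)\phi(u)\le2F/0.9$. For $u\in V_j$ we have $y_1+y_2\le\phi(u)$. By~\eqref{eq:other}, the cycles of type (a) have mass at most
\[
\sum_u\mu(u)\frac{\phi(u)^2}{4\cdot0.9}\le0.159F.
\]

For type (b), let $L=Y\cap V_i$ and $L'=Y\setminus L$, and put $c_j=(1.17/j)^j$ with $c_0=1$. The weird partners of any vertex have weight at most $1.17\cdot0.257\le0.301$. By~\eqref{eq:greedy}, the cycles with $|L'|=1$ have mass at most $0.301\,c_{k-3}F\le0.003F$.

Otherwise the two weird pairs are disjoint. Fix them. We show that the choices for the other $k-4$ vertices have mass at most $4$. Since $L'$ has no weird pair, its intersection with each part is a module of $L'$, that is, a set whose vertices have the same neighbors in the rest of $L'$. The graph $P_n$ has no nontrivial module for $n\ge4$. This leaves three possibilities.
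\begin{itemize}
\item The vertices of $L'$ lie in distinct parts. These parts are consecutive and avoid $V_i$. So the two pairs determine $i$, these parts, and $j=|L|$. The mass is at most $c_{j-2}\,0.9^{-(j+2)}M\le2$.
\item The arc $L'$ lies in one part. Summing over the sizes of the two arcs, the mass is at most $\sum_jc_jc_{k-4-j}\le2.34^{k-4}/(k-4)!\le2.14$.
\item The arc $L'$ has three vertices, with its ends in one part and its middle vertex in an adjacent part. There are two choices for $i$, so the mass is at most $2\cdot2.34\,c_{k-5}\le1.61$.
\end{itemize}
In the first case the two pairs meet three parts, and in the other two cases they meet two parts. This proves the bound $4$. Hence these cycles have mass at most $4\cdot F^2/2\le0.244F$.
\end{proof}

Let $B$ be the mass of the bad cycles. Counting cycles through weird pairs, we get from~\eqref{eq:opt} and Claims~\ref{cl:two} and~\ref{cl:count} that
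\[
3B\le\Bigl(\frac{2(k-1)}k\cdot1.01+0.41\Bigr)F\le3\tau^2F.
\]
By Claim~\ref{cl:loss}, $T+B\le M$. The cycles inside $V_i$ have mass at most $Z(x_i/k)^k$, and therefore
\[
Z\Bigl(k^k-\sum_ix_i^k\Bigr)\le k^kM.
\]
The expansion of $(\sum_ix_i)^k-\sum_ix_i^k$ has $k^k-k$ terms with geometric mean $M$. So the bracket is at least $(k^k-k)M$, and~\eqref{eq:goal} follows.
\end{proof}

\section{Longer directed cycles}\label{sec:long}

We now find a good partition without a bound for paths. As in~\cite{PG,KNV}, we grow a cycle one vertex at a time and average over its starting point. Once the first edge is chosen, this count is tight for a balanced blow-up, whatever the graphs inside its parts. The first edge is overcounted, because it may join two clones. We correct this by discounting each edge by the probability that its ends are clones.

In this section $G$ is oriented and $k\ge64$. Let
\[
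h(s)=\exp\bigl(-(k-3)\Phi(\min(s,1))\bigr),\qquad\varepsilon=h(1/2).
\]
Since $\Phi(1/2)>0.1931$, we have $5k\varepsilon\le0.0025$.

\begin{lemma}\label{lem:long}
$\displaystyle\log Z+\frac w{5k}+\frac15\,\E\,\Phi(a_1)\le\frac\varepsilon2$.
\end{lemma}

\begin{proof}
For an edge $xy$, let $\rho(x,y)$ be the mass of the paths completed by both $x$ and $y$, divided by $Z$. By~\eqref{eq:opt}, $X_1$ has distribution $\mu/k$, and $\rho(x,y)=\Pr(y\in A_1\mid X_1=x)$. Put $\psi(x,y)=1-(1-\varepsilon)\rho(x,y)$. Counting each edge from both ends,
\begin{equation}\label{eq:edges}
\frac1k\sum_{xy\in E(G)}\mu(x)\mu(y)\psi(x,y)\le D+\frac\varepsilon2,\qquad\text{where }D=\tfrac12\,\E\,\mu\bigl(N(X_1)\setminus A_1\bigr).
\end{equation}

For $3\le j<k$, let $U_j$ consist of the out-neighbors of $X_{j-1}$ that are adjacent to none of $X_1,\dots,X_{j-2}$, and let $U_k=A_k$. These sets are disjoint, and we call their members \emph{candidates} for the edge $X_1X_2$. The set $U_j$ is determined by $X_1,\dots,X_{j-1}$ and contains $X_j$. Let $n_j=\mu(U_j)$. The sum of $\prod_{j\ge3}\mu(X_j)/n_j$ over the cycles with a given first edge is then at most $1$. Writing $\psi=\psi(X_1,X_2)$, we get $Z\,\E[\psi/\prod_jn_j]\le D+\varepsilon/2$ from~\eqref{eq:edges}. By Jensen's inequality,
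\begin{equation}\label{eq:basic}
\log Z+\Bigl(k-1-D-\sum_{j=3}^k\E\,n_j\Bigr)+\sum_{j=3}^k\E\,\Phi(n_j)\le\frac\varepsilon2-\E\log\psi.
\end{equation}
The same holds when the cycle is grown backward, and we average the two inequalities.

Assign to each vertex $u$ a cyclic word. Its $i$th letter is $+$ if $X_i\to u$, is $-$ if $u\to X_i$, and is $0$ otherwise. Consider the letters at positions $1$ and $2$. Let $\alpha$ and $\beta$ be the weights of the vertices for which they are $(0,+)$ and $(-,0)$, and let $s=(\alpha+\beta)/2$. Let $p$ and $q$ be the weights of the non-clones for which they are $(+,+)$ and $(-,-)$. Let $\delta a_1a_2$ be the mass of the non-adjacent pairs $(u',u)\in A_1\times A_2$ with $u'\to X_1$ and $X_2\to u$.

\begin{claim}\label{cl:left}
The average of the two left sides of~\eqref{eq:basic} is at least
\[
\log Z+\frac w{5k}+\E\bigl[0.4(p+q)+0.4\,\delta(a_1+a_2)+\Phi(a_1)-\log h(s)\bigr].
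\]
\end{claim}

\begin{proof}
For $j<k$, the weight $n_j$ is at most a rotated copy of $\alpha$, or of $\beta$ in the backward direction. The function $\Phi(\min(\cdot,1))$ is convex and nonincreasing. So the last sum on the left of~\eqref{eq:basic} contributes at least $\E[\Phi(a_1)-\log h(s)]$.

Let $\nu(u)$ be the number of edges of $X$ for which $u$ is not a candidate, averaged over the two directions. Let $d(u)$ be the number of indices $i$ such that $u\in N(X_i)\setminus A_i$. By rotation, the bracket in~\eqref{eq:basic} contributes
\[
\frac1k\,\E\sum_u\mu(u)\ell(u),\qquad\text{where }\ell=\nu-1-d/2.
\]
A clone has $d=2$ and $\nu\ge2$, and so $\ell\ge0$.

Let $u$ be a non-clone, and let $t$ count the occurrences of $(+,+)$ and $(-,-)$ in its word. It can be a forward candidate only at an edge with letters $(0,0)$ or $(0,+)$, and a backward candidate only at $(0,0)$ or $(-,0)$. Thus $\nu\ge d$. We show that $\ell\ge0.4t+0.2$.

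If one of the signs is absent, then in one direction $u$ is never a candidate. So $\nu\ge(k+d)/2$ and $\ell\ge k/2-1\ge0.4k+0.2$. If both signs are present, then $t\le d-2$. For $d\ge4$, the bound $\ell\ge d/2-1$ suffices. If $d\le3$ and the word contains $(0,-)$ or $(+,0)$, then $\ell\ge(d-1)/2$, which also suffices. In the only remaining case, the word consists of $(+,-)$ and zeros, and we call $u$ \emph{short}. Then in each direction there is one more edge for which $u$ is not a candidate, namely the one for which its two neighbors are chosen last. Hence $\ell\ge1=0.2+0.8$.

Let $g$ be the expected weight of the short vertices with their $+$ at a given position. We have shown that the bracket contributes at least $0.2w/k+0.4\,\E(p+q)+0.8g$. Now resample $X_1$ in $A_1$. An out-neighbor of $X_2$ in $A_2$ becomes short whenever the new $X_1$ is not adjacent to it. As in Lemma~\ref{lem:frame}, this gives $\E[\delta a_2]\le g$. Symmetrically, $\E[\delta a_1]\le g$.
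\end{proof}

\begin{claim}\label{cl:right}
$-\log\psi\le0.4\bigl(p+q+\delta(a_1+a_2)+\Phi(a_1)+\Phi(a_2)\bigr)-\log h(s)$.
\end{claim}

\begin{proof}
Consider a path completed by both $X_1$ and $X_2$. Its ends are a common out-neighbor and a common in-neighbor of $X_1,X_2$, and they are non-adjacent. The choices for them have mass at most
\[
K_0=(a_1+q)(a_2+p)-(1-\delta)a_1a_2.
\]
The other $k-3$ vertices are adjacent to neither $X_1$ nor $X_2$, and so lie in a set of weight at most $k-a_1-a_2-p-q-2s$. By~\eqref{eq:greedy} and $(x/j)^j\le e^{x-j}$, we get $\rho(X_1,X_2)\le\gamma K$, where
\[
\gamma=e^{1-2s},\qquad K=K_0\,e^{2-a_1-a_2-p-q}\le1-(1-\delta)\zeta,\qquad\zeta=e^{-p-q-\Phi(a_1)-\Phi(a_2)}.
\]

We first show that $\psi\ge(1-0.4K)h(s)$. For $s\le1/2$, this follows from $\psi\ge\varepsilon$. It is also clear if $\gamma\le0.4$, that is, if $s\ge s_0=0.958\ldots$. For $1/2\le s\le s_0$ we use $\psi\ge1-(1-\varepsilon)\gamma K$. By linearity in $K\in[0,1]$, it is enough to prove
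\begin{equation}\label{eq:onevar}
1-(1-\varepsilon)\gamma\ge0.6\,h(s).
\end{equation}
Suppose that $r=1-s\le1/4$. Concavity gives $1-\gamma\ge0.6(0.5-r)/0.459$, and $\Phi(s)\ge r^2/2$ gives $h(s)\le1/(1+30r^2)$. Now~\eqref{eq:onevar} follows from
\[
(0.5-r)(1+30r^2)\ge0.5-r+7.5r^2>0.459.
\]
On $[1/2,3/4]$, the left side of~\eqref{eq:onevar} is concave, the right side is convex, and the inequality holds at both ends. This proves~\eqref{eq:onevar}.

Hence $-\log\psi+\log h(s)\le-\log\bigl(0.6+0.4(1-\delta)\zeta\bigr)$. This bound is convex in $\delta$, so we need only check $\delta=0$ and $\delta=1$. For $\delta=0$, use $0.6+0.4\zeta\ge\zeta^{0.4}$. For $\delta=1$, use $a+\Phi(a)\ge\log2$ and $-\log0.6<0.8\log2$.
\end{proof}

Substituting Claims~\ref{cl:left} and~\ref{cl:right} into~\eqref{eq:basic} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
By Lemmas~\ref{lem:frame} and~\ref{lem:long}, we have $Z\le1.01$, and some cycle $X$ satisfies
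\[
\omega+\theta+\sum_i\Phi(a_i)\le2w+k\,\E\,\Phi(a_1)\le5k\varepsilon\le0.0025.
\]
Consider its frame $A_1,\dots,A_k$. Every $a_i$ lies in $[0.93,1.08]$. So $T\ge0.997$ by Lemma~\ref{lem:frame}, and the weird pairs have mass at most $1.08\theta$.

A path has no nontrivial module. Hence a non-clean path contains a non-clone, contains a weird pair, or lies inside one part. By~\eqref{eq:opt} and~\eqref{eq:greedy}, the non-clean paths completed by any given vertex have mass at most
\[
2Z\omega+1.08\,e^3Z\theta+1.08k\Bigl(\frac{1.08}{k-2}\Bigr)^{k-2}\le0.056.
\]
Lemma~\ref{lem:role} with $R=0.94$ assigns to each vertex $u$ an index $j$ with $T_j(u)\ge0.943$ and $r_j\ge0.93$. Let $V_j$ be the set of vertices assigned $j$.

Call $u$ \emph{moved} if $u\in A_i\cap V_j$ for some $i\ne j$. By $(*)$, a moved vertex has $\phi(u)\ge2r_j\ge1.86$. So the moved vertices have weight at most $2\theta/1.86\le0.003$. A clean set without moved vertices stays clean in the partition $V_1,\dots,V_k$. By~\eqref{eq:opt}, this partition has $T\ge0.997-0.003Z$, and $T(u)\ge0.943-0.006Z$ for every $u$. It is therefore good, and Lemma~\ref{lem:exact} applies.
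\end{proof}

\section{Conclusion}

Whenever $I(C_k)=k!/(k^k-k)$, taking iterated blow-ups of an $n$-vertex graph shows that it has at most $(n^k-n)/(k^k-k)$ induced copies of $C_k$. The same holds for $\vec C_k$. Hence our results give the exact maximum when $n$ is a power of $k$.

For directed cycles, we leave open the lengths $8\le k\le63$. By Theorem~\ref{thm:main}, each remaining case of Conjecture~\ref{conj} would follow from a bound for a path that need not be tight. For instance, $I(P_7)\le0.01932$ would settle $k=8$.

Finally, the finite form of \cite[Conjecture~1]{CLP} has small exceptions. The oriented graph on $\mathbb Z_8$ with edges $i\to i+1$ and $i\to i+2$ has $32$ induced copies of $\vec P_4$. The balanced blow-up of $\vec C_5$ on eight vertices has only $28$.

\begin{thebibliography}{9}

\bibitem{BHLP}
J.~Balogh, P.~Hu, B.~Lidick\'y, and F.~Pfender.
Maximum density of induced 5-cycle is achieved by an iterated blow-up of 5-cycle.
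\emph{European J. Combin.}, 52:47--58, 2016.

\bibitem{Six}
L.~Bodn\'ar, J.~Gao, J.~Le\'on, X.~Liu, O.~Pikhurko, and S.~Sun.
The inducibility of 6-vertex graphs.
arXiv:2606.00290, 2026.

\bibitem{Brandt}
A.~Brandt.
PhD thesis, University of Colorado Denver, 2016.

\bibitem{CLP}
I.~Choi, B.~Lidick\'y, and F.~Pfender.
Inducibility of directed paths.
arXiv:1811.03747, 2018.

\bibitem{KNV}
D.~Kr\'al', S.~Norin, and J.~Volec.
A bound on the inducibility of cycles.
\emph{J. Combin. Theory Ser. A}, 161:359--363, 2019.

\bibitem{PG}
N.~Pippenger and M.~C. Golumbic.
The inducibility of graphs.
\emph{J. Combin. Theory Ser. B}, 19:189--203, 1975.

\bibitem{Long1}
The inducibility of long cycles.
Preprint, arXiv:2612.32993, 2026.

\bibitem{Long2}
The inducibility of long paths and cycles.
Preprint, arXiv:2612.35147, 2026.

\end{thebibliography}

\end{document}
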